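\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\sD}{\mathsf D}
\newcommand{\sz}{\mathsf z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jump}[1]{[\![#1]\!]}

\begin{document}

\title[Instability of Localized Disturbances]
{On the Rayleigh-Taylor Instability of Localized Disturbances
for the two-Phase Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
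Two viscous incompressible fluids with surface tension fill $\R^{n+1}$, $n\ge2$, the heavier one on top. The flat interface is known to be unstable, in the sense that some small disturbances grow. We prove that every spatially localized disturbance with a non-flat interface is unstable. Whatever its size, it does not generate a global solution that is bounded in both the $L_p$- and the $L_2$-phase space. If it is small, the interface reaches a fixed $L_2$-distance from the plane. This includes data which decay exponentially under the linearized flow. The proof rests on a nonlinear identity for long waves.
\end{abstract}
\maketitle

\section{Introduction}

We study two viscous, incompressible fluids with densities $\rho_i>0$ and viscosities $\mu_i>0$ in $\R^d$, where $d=n+1$ and $n\ge2$. Points are written $z=(x,y)\in\R^n\times\R$. The first fluid lies below the graph $\Gamma(t)=\{y=h(t,x)\}$ and the second above it. Let $\sigma>0$ be the surface tension and $\gamma_a>0$ the gravitational acceleration. We assume throughout that
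$$\jump\rho=\rho_2-\rho_1>0,\qquad\text{and set}\quad G=\jump\rho\gamma_a,\quad \tau_*=\sqrt{G/\sigma}.$$
With the hydrostatic part absorbed in the pressure $\pi$, the equations of motion are
\begin{equation}\label{NS}
\left\{\begin{aligned}
\rho^h\big(\partial_tu+(u\cdot\nabla)u\big)-\mu^h\Delta u+\nabla\pi&=0&&\text{in }\Omega(t)\\
\dv u&=0&&\text{in }\Omega(t)\\
-\jump{(2\mu^h\sD u-\pi I)\nu}&=(\sigma\kappa+Gh)\nu&&\text{on }\Gamma(t)\\
\jump u&=0&&\text{on }\Gamma(t)\\
\partial_th&=u\cdot(-\nabla h,1)&&\text{on }\Gamma(t)\\
(u,h)(0)&=(u_0,h_0).
\end{aligned}\right.
\end{equation}
Here $\Omega(t)=\R^d\setminus\Gamma(t)$, the functions $\rho^h,\mu^h$ equal $\rho_i,\mu_i$ in fluid $i$, and $\sD u$ is the symmetric part of $\nabla u$. Further, $\nu$ is the upward unit normal, $\jump{\cdot}$ is the upper minus the lower trace, and $\kappa=\dv(\nabla h/\langle\nabla h\rangle)$ with $\langle P\rangle=(1+|P|^2)^{1/2}$.

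We fix $p>n+3$ and put
$$\|(u,h)\|_{X_r}=\|u\|_{W^{2-2/r}_r(\Omega(t))}+\|h\|_{W^{3-2/r}_r(\R^n)},\qquad
\|\cdot\|_X=\|\cdot\|_{X_p}+\|\cdot\|_{X_2}.$$
Thus $X_2=H^1\times H^2$. A \emph{solution} is understood to lie, on compact time intervals, in the maximal $L_p$-regularity class $\EE_p$ of \cite[Theorem 2.1]{PS}. Initial data are always assumed to satisfy the compatibility conditions: $\dv u_0=0$, and $u_0$ and the tangential stress are continuous across $\Gamma(0)$. For local well-posedness see \cite{PS1,PS2,PS}.
\smallskip

Pr\"uss and Simonett \cite[Theorem 1.2]{PS} proved that the trivial solution of \eqref{NS} is unstable: there \emph{exist} arbitrarily small data whose solutions leave a fixed ball of $X_p$. These data come from an abstract theorem of Henry. Wang and Tice \cite{WT} treated horizontally periodic layers, with or without surface tension. Starting from a growing mode, they obtained escape in $L_2$ at the linear time scale. Nonlinear instability has also been established for compressible fluids \cite{JTW}, in cylinders \cite{Wi}, and for an infinitely deep ocean \cite{Ng}. Invariant manifolds for related inviscid problems are constructed in \cite{LWZ,SZ}. For the linearization of \eqref{NS} with $\rho_1>\rho_2$, decay estimates are given in \cite{Sa}.

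These results produce particular unstable data. The physical expectation, voiced in the introduction of \cite{PS}, is that any disturbance grows. For the linearized problem this is false, because surface tension damps all wave numbers above $\tau_*$. If $u_0=0$ and $\hat h_0\in C_c^\infty(\{|\xi|>\tau_*\})$, the linear solution decays exponentially. Small data of this kind also have positive energy, so the energy balance does not prevent them from returning to rest.

We show that for the nonlinear problem the expectation is nevertheless correct, provided the disturbance is localized and displaces the interface. We call $(u_0,h_0)$ \emph{localized} if, for some $\alpha>0$,
\begin{equation}\label{loc}
|u_0|+|\nabla u_0|\le C\langle z\rangle^{-d-1-\alpha},\qquad
|h_0|+|\nabla h_0|+|\nabla^2h_0|\le C\langle x\rangle^{-n-1-\alpha}.
\end{equation}
Our main result requires neither smallness nor any spectral condition.

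\begin{theorem}\label{main}
Let $(u_0,h_0)$ be localized with $h_0\not\equiv0$. Then \eqref{NS} has no global solution with
$$\sup_{t\ge0}\|(u(t),h(t))\|_X<\infty.$$
\end{theorem}

Thus the solution either ceases to exist or becomes unbounded. For small data the growth is seen in the $L_2$-norm of the interface alone, before any breakdown can occur.

\begin{theorem}\label{small}
There is $\ve_0>0$, depending only on $n,p$ and the physical constants, with the following property. For every localized $(u_0,h_0)$ with $h_0\not\equiv0$ and $\|(u_0,h_0)\|_X<\ve_0$, the solution exists, with finite $X$-norm, up to a time $t_0$ at which
$$\|h(t_0)\|_{L_2(\R^n)}=\ve_0.$$
\end{theorem}

We have not been able to replace $X$ by $X_p$ in Theorem \ref{main}, and we do not decide the case $h_0\equiv0$. In the norm of $X_p$ alone we prove the following simpler statement. Together with local existence, it contains \cite[Theorem 1.2]{PS}.

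\begin{theorem}\label{generic}
Let $u_0=0$. The set of $h_0\in W_p^{3-2/p}(\R^n)$ for which \eqref{NS} has a global solution bounded in $X_p$ is contained in a meager linear subspace.
\end{theorem}

To prove Theorem \ref{main} we test a bounded solution against the growing mode with small wave number $\tau$, whose growth rate is $\lambda\simeq\tau^{1/2}$. This yields
\begin{equation}\label{key}
\frac G\lambda\int h_0\,dx+\int\rho^{h_0}u_0\cdot e_d\,dz=\frac{\jump\rho}2\,\lambda\,\|h_0\|_{L_2}^2+o(\lambda)
\end{equation}
along a sequence $\lambda\to0$, which forces $h_0=0$. The quadratic term reflects the displacement of the center of mass. Most of the work goes into showing that all other nonlinear terms are $o(\lambda)$.

That short waves seed long ones is known from formal inviscid mode coupling theory, see Haan \cite{Ha}. Quadratic obstructions to spatial decay appear in the work of Dobrokhotov and Shafarevich \cite{DS} on the Navier-Stokes equations and of Wheeler \cite{Wh} on solitary waves. We also use Beale's divergence preserving transformation \cite{Be}, the Stein-Tomas restriction theorem \cite{St}, and a theorem of Koch and Tataru \cite{KT}.

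\section{Reduction to a Flat Interface}

In Sections 2--5, $(u,h)$ is a global solution with localized data which is bounded in $X$. Our aim is to show $h_0=0$. By Sobolev embedding, $u$ is bounded in $H^1\cap W^1_\infty(\R^d)$, and $h$ is bounded in $H^2\cap C^{2+\alpha'}(\R^n)$ for some $\alpha'>0$. Constants implicit in $\lesssim$ may depend on the solution, but not on $t$ or on the parameters $\xi,\lambda,\delta,a,R$ below.

We write $\|\cdot\|_r$ for the $L_r$-norm and $L^x_rL^y_s=L_r(\R^n;L_s(\R))$. We put $q=2d/(d-2)$, so that $\dot H^1(\R^d)\subset L_q$. The Fourier variable of $x$ is $\xi$, and $\tau=|\xi|$. The symbols $\rho,\mu$ denote $\rho^h,\mu^h$ for $h=0$. We set
$$m=m(D)=-\sigma\Delta-G,\qquad \mathbf c(P)=\sigma(\langle P\rangle^{-1}-1)P,\qquad c=\mathbf c(\nabla h),$$
so that $f:=\sigma\kappa+Gh=-mh+\dv c$. For solenoidal test fields $\phi$, \eqref{NS} gives
\begin{equation}\label{weak}
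\begin{split}
\frac d{dt}\int\rho^hu\cdot\phi={}&\int\big[\rho^hu\cdot(\partial_t+u\cdot\nabla)\phi-2\mu^h\sD u:\sD\phi\big]\,dz\\
&+\int f\,\phi(x,h)\cdot(-\nabla h,1)\,dx.
\end{split}
\end{equation}

Extend $h$ by $\eta(t,\cdot,y)=e^{\theta^2y^2\Delta}h(t)$. This is a Gaussian average of $h(t,x-\theta yx')$ over $x'$. Hence $\|\nabla^j\eta\|_\infty\lesssim\|\nabla^jh\|_\infty$, and we can fix $\theta>0$ so that $|\partial_y\eta|\le1/2$. By Plancherel's theorem,
\begin{equation}\label{ext}
\||y|^s\nabla^j\eta\|_2\lesssim\||D|^{j-s-1/2}h\|_2,\qquad s\ge0.
\end{equation}
Following \cite{Be}, we define $U$ by
$$\Theta=(x,y+\eta),\quad J=1+\partial_y\eta,\quad M=J^{-1}\nabla\Theta,\quad u\circ\Theta=MU.$$
Then $U$ is solenoidal and bounded in $H^1\cap W^1_\infty$, and $h_t=U_d|_{y=0}$. Also
$$\|\nabla U\|_2\lesssim\|\nabla u\|_2+\|\nabla^2\eta\|_d\|u\|_q\lesssim\|\nabla u\|_2.$$
A solenoidal field $\varphi$ satisfies $|\partial_y\hat\varphi_d|\le\tau|\hat\varphi|$, hence
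\begin{equation}\label{trace}
|\hat\varphi_d(\xi,0)|^2\le2\tau\|\hat\varphi(\xi,\cdot)\|_2^2.
\end{equation}
Applying \eqref{ext} to $h_t$, we therefore get
\begin{equation}\label{etat}
\|\eta_t\|_2+\|y\nabla\eta_t\|_2\lesssim\|U\|_2,\qquad\|\nabla\eta_t\|_2\lesssim\|\nabla U\|_2.
\end{equation}
In particular, $\nabla\eta_t$ and
$$H:=|U|+|\eta_t|+|\nabla\eta|+|\nabla^2\eta|$$
are bounded in $L_2\cap L_\infty$.

In \eqref{weak} we take $\phi\circ\Theta=M\varphi$ with $\varphi$ solenoidal. The material derivative becomes $\partial_t+J^{-1}(U-\eta_te_d)\cdot\nabla$, and the surface term becomes $\int f\varphi_d(x,0)\,dx$. With $\mathbf e=\delta_{\{y=0\}}e_d$ we obtain, as an identity on solenoidal $H^1$-fields,
\begin{equation}\label{flat}
\begin{split}
\cL(U,h)&:=\partial_t(\rho U)-\dv(2\mu\sD U)+(mh)\mathbf e\\
&\phantom:=-\partial_t(BU)+\dv(T+K)+F+(\dv c)\mathbf e.
\end{split}
\end{equation}
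Here $B=\rho(JM^{\sf T}M-I)$ and $K=-\rho(M^{\sf T}MU)\otimes(U-\eta_te_d)$. The tensor $T$ collects the viscous error terms that multiply $\nabla\varphi$, and $F$ collects the terms in which a derivative of $M\varphi$ falls on $M$. Thus
\begin{equation}\label{point}
\begin{gathered}
|B|\lesssim|\nabla\eta|,\quad|B_t|\lesssim|\nabla\eta_t|,\quad|K|\lesssim H|U|,\quad
|T|\lesssim|\nabla\eta||\nabla U|+|\nabla^2\eta||U|,\\
|F|\lesssim|U||\nabla\eta_t|+|\nabla^2\eta|\,(|\nabla U|+H|U|).
\end{gathered}
\end{equation}
Since $U_d=\eta_t$ at $y=0$, the distribution $F':=F+\dv K$ is a function, and
\begin{equation}\label{Fprime}
|F'|\lesssim|U||\nabla\eta_t|+H|\nabla U|+H^2|U|,\qquad\|F'\|_{L_1\cap L_2}\lesssim\|\nabla U\|_2.
\end{equation}

After mollification in time we may take $\varphi=U$, that is, $\phi=u$. This shows that
\begin{equation}\label{energy}
\frac12\int\rho^h|u|^2+\int\Big(\sigma(\langle\nabla h\rangle-1)-\frac G2h^2\Big)+\int_0^t\!\!\int2\mu^h|\sD u|^2
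\end{equation}
is constant. By Korn's identity,
\begin{equation}\label{diss}
\int_0^\infty\|\nabla U\|_2^2\,dt<\infty.
\end{equation}

Next we turn the initial data into source terms. For $t<0$ put $(U,h)=(1+t)_+(U_0,h_0)$, $B=B(0)$ and $c=0$. For $-1<t<0$, with $\zeta=(mh_0)1_{\{y>0\}}e^{-y}$, put
\begin{gather*}
T=(1+t)(\zeta e_d\otimes e_d-2\mu\sD U_0),\qquad F'=(\rho+B)U_0+(1+t)\zeta e_d,\\
g=h_0-(1+t)U_{0,d}|_{y=0}.
\end{gather*}
Let $g=0$ at all other times, and $T=F'=0$ for $t<-1$. Then for $t\in\R$,
\begin{equation}\label{system}
\cL(U,h)=\cN:=-\partial_t(BU)+\dv T+F'+(\dv c)\mathbf e,\qquad h_t-U_d|_{y=0}=g.
\end{equation}
By \eqref{loc} we have, uniformly for $t<0$,
\begin{equation}\label{data}
\langle x\rangle T\in L_1^xL_2^y\cap L_2,\qquad\langle x\rangle F'\in L_1\cap L_2,\qquad\langle x\rangle g\in L_1\cap H^1.
\end{equation}

For $0\le\delta\le1$ and $v$ vanishing for $t<-1$, let $\Delta_sv=v-v(\cdot-s)$ and
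$$[v]_{\delta}^2=\int_0^\infty\!\!\int_\R e^{-2\delta t}\|\Delta_sv(t)\|^2\,dt\,\frac{ds}{s^2}.$$
The norm is that of $L_2$ unless stated otherwise. For $\re\lambda\ge0$ we have
\begin{equation}\label{half}
\int_0^\infty|1-e^{-\lambda s}|^2s^{-2}\,ds\simeq|\lambda|.
\end{equation}
So, for Hilbert norms, $[v]_\delta^2$ is comparable to the integral of $|\lambda|\|\hat v\|^2$ over $\re\lambda=\delta$. From now on the hat of a time-dependent function includes the Laplace transform.

The matrix $\rho+B$ is uniformly positive definite, which gives
$$\|\Delta_sU\|_2^2\le C\big(\Delta_s((\rho+B)U)\,\big|\,\Delta_sU\big)_{L_2}+C\min(1,s^2).$$
By \eqref{system}, $\partial_t((\rho+B)U)$ is bounded in the dual of the solenoidal $H^1$-fields. Using this first pointwise in time, and then with Plancherel's theorem and \eqref{half}, we find
\begin{equation}\label{apriori}
\|\Delta_sU\|_2^2\lesssim s,\qquad[U]_\delta\lesssim\delta^{-1/2}.
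\end{equation}

Spatial localization will be measured by the bounded weights
$$\omega(x)=\frac{e^{-ia\cdot x}-1}{|a|},\qquad a\in\R^n,\quad0<|a|\le\min(1,\tau_*/10).$$
We have $|\omega|\le|x|$, all derivatives of $\omega$ are bounded by $1$, and $\widehat{\omega v}(\xi)=(\hat v(\xi+a)-\hat v(\xi))/|a|$. The symbol $p_0(\xi,y)$ of the map $h\mapsto\nabla\eta$ satisfies
$$\|p_0(\xi+a,\cdot)-p_0(\xi,\cdot)\|_2\lesssim|a||\xi+a|^{-1/2}.$$
This follows from the mean value theorem if $|\xi+a|\ge2|a|$, and from $\|p_0(\xi,\cdot)\|_2\lesssim\tau^{1/2}$ otherwise. With the trace theorem and \eqref{trace} we conclude that
\begin{equation}\label{wetat}
\|\omega\nabla\eta_t\|_2\lesssim\|\nabla(\omega U)\|_2+\|U\|_2.
\end{equation}

\section{Estimates for the Boundary Symbol}

Let $\xi\ne0$ and $\re\lambda>0$, and replace $\nabla$ by $(i\xi,\partial_y)$. Let $\cV_\xi$ be the space of solenoidal elements of $H^1(\R;\C^d)$. Define
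$$\fa(V,\varphi)=\int_\R\rho\lambda V\cdot\bar\varphi+2\mu\sD V:\overline{\sD\varphi}\,dy,\qquad
|V|_\lambda^2=(|\lambda|+\tau^2)\|V\|_2^2+\|\partial_yV\|_2^2.$$
We denote by $|\cdot|_\lambda^*$ the dual norm on $H^{-1}(\R;\C^d)$, and put
$$b=b(\tau)=\tau^{1/4}\langle\tau\rangle^{-3/4}.$$

By Korn's identity, $|\fa(V,V)|\simeq|V|_\lambda^2$ on $\cV_\xi$. The Lax-Milgram lemma gives unique $\Phi\in\cV_\xi$ and $Z\in\C$ with
\begin{equation}\label{Phi}
\Phi_d(0)=1,\qquad\fa(\Phi,\varphi)=Z\,\overline{\varphi_d(0)}\quad\text{for all }\varphi\in\cV_\xi.
\end{equation}
The boundary symbol of \cite{PS} is $\lambda+m/Z$, where $m=\sigma\tau^2-G$. Taking $\varphi=\Phi$ and using \eqref{trace}, we get $Z=\lambda Z_1+Z_0$ with positive numbers $Z_1\gtrsim1/\tau$ and $Z_0\gtrsim\tau$. Taking $\varphi=(i\xi\tau^{-2}\varphi_d',\varphi_d)$ with $\varphi_d=e^{-\tau^2y^2}$ gives the matching upper bound. Thus
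\begin{equation}\label{Z}
|Z|\simeq|\Phi|_\lambda^2\simeq|\lambda|/\tau+\tau.
\end{equation}

Every line $\re\lambda=\delta$ close to the imaginary axis contains zeros of the boundary symbol. They can be avoided by letting the line depend on $\xi$.

\begin{lemma}\label{lines}
There is $k\in(0,1)$ with the following property. For each $\xi\ne0$ and $\delta>0$, on at least one of the lines $\re\lambda=\delta$ and $\re\lambda=k\delta$, every solution $(V,h)\in\cV_\xi\times\C$ of
\begin{equation}\label{res}
\fa(V,\varphi)+mh\,\overline{\varphi_d(0)}=\langle\cN,\varphi\rangle\quad(\varphi\in\cV_\xi),\qquad\lambda h-V_d(0)=g
\end{equation}
satisfies $|V|_\lambda+b|mh|\lesssim|\cN|_\lambda^*+|g|/b$.
\end{lemma}

\begin{proof}
(i) We first show that on one of the two lines
\begin{equation}\label{ell}
|\lambda Z+m|\gtrsim|\lambda Z|+|m|.
\end{equation}
Let $m\ge0$, so that $\tau\ge\tau_*$. If $|\lambda|\ge C\tau^2$ with $C$ large, then $|\lambda Z|\ge2m$. Otherwise $\re Z\gtrsim|Z|$, so $\arg(\lambda Z)$ stays away from $\pm\pi$. In both cases \eqref{ell} holds.

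Let $m<0$, and define $\ell>0$ by $\ell(\ell/\tau+\tau)=|m|$. By \eqref{Z} there is $C_0>1$ such that \eqref{ell} holds if $|\lambda|/\ell\notin(1/C_0,C_0)$. It also holds if $|\arg\lambda|\ge\pi/3$, since $\arg Z$ lies between $0$ and $\arg\lambda$. So it can fail only if $\ell/(2C_0)<\re\lambda<C_0\ell$, and we take $k=1/(2C_0^2)$.

(ii) Let $V^0\in\cV_\xi$ solve $\fa(V^0,\cdot)=\cN$. Then $|V^0|_\lambda\lesssim|\cN|_\lambda^*$, and \eqref{trace} gives $|V_d^0(0)|\lesssim|Z|^{-1/2}|\cN|_\lambda^*$. Moreover,
$$V=V^0-\frac{mh}Z\Phi,\qquad(\lambda Z+m)h=Z\,(g+V^0_d(0)).$$
The assertion follows from \eqref{Z}, \eqref{ell} and
$$\frac{|m||Z|}{|\lambda Z|+|m|}\lesssim\tau+(|m|/\tau)^{1/2}\lesssim b^{-2},\qquad
\frac{|m||Z|^{1/2}}{|\lambda Z|+|m|}\lesssim b^{-1}.\qedhere$$
\end{proof}

We also need the growing modes. For $\lambda>0$ we have $\Phi=(i\xi\tau^{-2}\psi',\psi)$. Here $(\partial_y^2-\tau^2)(\partial_y^2-\varkappa_j^2)\psi=0$ for $(-1)^jy>0$, with $\varkappa_j=(\tau^2+\rho_j\lambda/\mu_j)^{1/2}$, and $\psi$, $\psi'$, $\mu(\psi''+\tau^2\psi)$ are continuous. The solution is
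\begin{equation}\label{psi}
\begin{gathered}
\psi(y)=e^{-\tau|y|}-\frac{(1+(-1)^j\beta)\tau}{\varkappa_j-\tau}\big(e^{-\varkappa_j|y|}-e^{-\tau|y|}\big),\\
\beta=\frac{\mu_1(\varkappa_1-\tau)-\mu_2(\varkappa_2-\tau)}{\mu_1(\varkappa_1+\tau)+\mu_2(\varkappa_2+\tau)}.
\end{gathered}
\end{equation}
The number $Z=\min\{\fa(\varphi,\varphi):\varphi\in\cV_\xi,\ \varphi_d(0)=1\}$ increases with $\lambda$. Hence for $0<\tau<\tau_*$ the equation $\lambda Z+m=0$ has a unique positive root $\lambda(\tau)$, which is smooth in $\tau$; compare \cite[Proposition 3.1]{PS}. For small $\tau$ and $\lambda=\lambda(\tau)$, \eqref{Z} and \eqref{psi} give
\begin{equation}\label{long}
\lambda\simeq\tau^{1/2},\quad\psi'(0)=\beta\tau,\quad|\beta|\le1,\quad|\psi|\lesssim1,\quad|\psi'|\lesssim\tau,\quad|\psi''|\lesssim\tau\lambda^{1/2}.
\end{equation}

\section{Decay of Bounded Solutions}

The solution is not assumed to be small, but it is small outside a bounded range of $t$ and $x$. For $R\ge1$ let $\cO_R=\{(t,x,y):t>R\text{ or }|x|>R\}$.

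\begin{lemma}\label{infinity}
As $R\to\infty$,
$$\ve_R:=\sup_{t\ge0}\big(\|1_{\cO_R}H\|_d+\|1_{\cO_R}(H+|h|)\|_\infty\big)\to0.$$
\end{lemma}

\begin{proof}
By \eqref{apriori} and \eqref{diss}, $t\mapsto\|U(t)\|_q$ is uniformly continuous and square integrable. So it tends to zero, and by the Lipschitz bound so does $\|U(t)\|_\infty$.

Let $t_j\to\infty$ and $x_j\in\R^n$. A subsequence of $h(t_j+\cdot,x_j+\cdot)$ converges in $C([0,1];C^2_{loc})$ to some $h_\infty\in H^2\cap C^{2+\alpha'}$, which is independent of time. Passing to the limit in \eqref{flat} gives $\int f(h_\infty)\varphi_d(x,0)\,dx=0$ for all solenoidal $\varphi\in C_c^\infty$. Thus $f(h_\infty)$ is constant, and it is zero because it lies in $L_2$. With $A=\langle\nabla h_\infty\rangle^{-1/2}$ this reads
$$\dv(A^2\nabla h_\infty)+\tau_*^2h_\infty=0.$$
Elliptic regularity gives $h_\infty\in H^3\cap W^3_\infty$. The function $v=Ah_\infty\in H^1$ solves
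$$-\Delta v+Vv=\tau_*^2v,\qquad V=A^{-1}\Delta A+\tau_*^2(1-A^{-2})\in L_1\cap L_\infty.$$
Koch and Tataru \cite{KT} proved that $-\Delta+V$ has no positive eigenvalue if $V\in L_{(n+1)/2}(\R^n)$ and $n\ge2$. Hence $h_\infty=0$. This shows that $\|h(t)\|_{W^2_\infty}\to0$, and so $\|H(t)\|_\infty\to0$.

On a bounded time interval, $U$ and $h$ range over compact subsets of $L_2$. By the H\"older bounds, $U,h_t,h,\nabla h,\nabla^2h$ tend to zero uniformly as $|x|\to\infty$. The same is then true of $H$: use the decay of the Gaussian for bounded $y$, and the $L_2$-bounds for large $|y|$. Finally, the $L_d$-norm is estimated by interpolation with $L_2$.
\end{proof}

The cubic term $c$ contains no factor $U$, and $m$ vanishes on the sphere $\tau=\tau_*$. To control it we use the Stein-Tomas theorem \cite[Chapter IX]{St}: restriction of the Fourier transform to a sphere is bounded from $L_r(\R^n)$ to $L_2$ of the sphere if $1\le r\le2(n+1)/(n+3)$. We take $r=6/5$, which is admissible for all $n\ge2$. The bound is uniform for the spheres in the shell $\cS=\{\tau_*/2<\tau<2\tau_*\}$, and it extends to Hilbert space valued functions.

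\begin{lemma}\label{cubic}
Let $h$ vary in a bounded subset of $H^2\cap W^2_\infty$, and let $\ve=\|h\|_{W^2_\infty}$. Then $c=\mathbf c(\nabla h)$ satisfies
\begin{gather*}
\|c\|_{6/5}\lesssim\|bmh\|_2,\qquad\|c\|_{H^{1/2}}\lesssim\ve^{2/3}\|bmh\|_2,\\
\|\omega c\|_{H^{1/2}}\lesssim\ve^{2/3}\big(\|bm(\omega h)\|_2+1\big).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\cS)$ be real, radial and equal to $1$ near $\tau=\tau_*$. The dual restriction estimate and the Cauchy-Schwarz inequality give, for every $s>0$,
$$\|\chi(D)v\|_6\lesssim\int_{\tau_*/2}^{2\tau_*}\|\hat v\|_{L_2(|\xi|=\tau)}\,d\tau\lesssim s^{-1/2}\big(\|mv\|_2+s\|v\|_2\big).$$
We optimize in $s$ and use Sobolev embedding for $(1-\chi(D))v$. This yields
\begin{equation}\label{ST}
\|v\|_6^2\lesssim\|v\|_{H^n}\|mv\|_{H^n}.
\end{equation}
Let $(\zeta_j)_{j\ge0}$ be a dyadic partition of unity in the variable $\langle\omega(x)\rangle$. All derivatives of $\zeta_j$ are $O(2^{-j})$. Applying \eqref{ST} to $\zeta_jv$ and summing, we get
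\begin{equation}\label{wST}
\|\langle\omega\rangle^{1/2}v\|_6^2\lesssim\sum_j2^j\|\zeta_jv\|_6^2
\lesssim\|v\|_{H^n}\big(\|\omega\,mv\|_{H^n}+\|v\|_{H^{n+2}}\big).
\end{equation}

Put $P=\chi(D)\nabla h$, $Q=\nabla h-P$ and $A=|P|+|\nabla P|$. Comparing symbols, we have $\|Q\|_{H^{1/2}}+\|mP\|_{H^{n+1}}\lesssim\|bmh\|_2$. The commutator of $\omega$ with a Fourier multiplier is, up to a modulation, the multiplier whose symbol is the difference quotient. Hence also
$$\|\omega Q\|_{H^{1/2}}+\|\omega\,mP\|_{H^{n+1}}\lesssim\|bm(\omega h)\|_2+1.$$
From \eqref{ST}, \eqref{wST} and interpolation we obtain
$$\|A\|_6^2\lesssim\|bmh\|_2,\qquad\|\langle\omega\rangle^{1/2}A\|_6^2\lesssim\|bm(\omega h)\|_2+1,\qquad\|A\|_6\lesssim\ve^{2/3}.$$
Now write $c=\mathbf c(P)+\mathbf mQ$ with $\mathbf m=\int_0^1\mathbf c'(P+sQ)\,ds$. Then $|\mathbf c(P)|+|\nabla\mathbf c(P)|\lesssim A^3$, $\|\mathbf m\|_{W^1_\infty}\lesssim\ve^2$ and $\|\mathbf m\|_3+\|A\|_2\lesssim1$. H\"older's inequality gives all three assertions.
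\end{proof}

\begin{proposition}\label{decay}
Let $Y=\|U\|_{H^1}+\|h\|_{H^{3/2}}$ and $Y_\omega=\|\omega U\|_2+\|\omega\nabla U\|_2$. Then
\begin{gather}
\lim_{\delta\to0}\ \delta\int_0^\infty e^{-2\delta t}Y^2\,dt=0,\label{mean}\\
\int_0^\infty e^{-2\delta t}Y_\omega^2\,dt\lesssim\delta^{-2}+\delta^{-1}|a|^{-1/2},\qquad0<\delta\le1.\label{weighted}
\end{gather}
\end{proposition}

\begin{proof}
For $\varpi\in\{1,\omega\}$ define $E^\varpi_\delta,N^\varpi_\delta\ge0$ by the following integrals over the line $\re\lambda=\delta$:
\begin{align*}
E_\delta^\varpi(\xi)^2&=\int\Big(|\widehat{\varpi U}|_\lambda^2+b^2m^2|\widehat{\varpi h}|^2\Big)|d\lambda|,\\
N_\delta^\varpi(\xi)^2&=\int\Big(|\lambda|\|\widehat{\varpi BU}\|_2^2+\|\widehat{\varpi T}\|_2^2
+\big(|\widehat{\varpi F'}|_\delta^*\big)^2+\tau|\widehat{\varpi c}|^2+b^{-2}|\widehat{\varpi g}|^2\Big)|d\lambda|.
\end{align*}
We omit the superscript when $\varpi=1$. By Plancherel's theorem and \eqref{half}, these quantities are nonincreasing in $\delta$, up to a fixed factor. For almost every $\xi$ the transform of \eqref{system} has the form \eqref{res}. Lemma \ref{lines} therefore gives
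\begin{equation}\label{EN}
E_\delta(\xi)\lesssim N_{k\delta}(\xi).
\end{equation}
Boundedness of the solution and \eqref{apriori} give the a priori bounds
\begin{equation}\label{rough}
\|E_\delta\|_2\lesssim\delta^{-1/2},\qquad\|E_\delta^\omega\|_2\lesssim|a|^{-1}\delta^{-1/2}.
\end{equation}

\smallskip\noindent
(i) \emph{The nonlinear terms.} We claim that for every $\ve>0$,
\begin{equation}\label{absorb}
\|N_\delta\|_2\le\ve\|E_\delta\|_2+C_\ve,\qquad\|N^\omega_\delta\|_2\le\ve\|E^\omega_\delta\|_2+C_\ve\delta^{-1/2},
\end{equation}
with $C_\ve$ independent of $\delta$ and $a$. Let $\iota=0$ if $\varpi=1$, and $\iota=1$ if $\varpi=\omega$.

The $F'$-term is controlled by the norm of $L_{q'}\subset\dot H^{-1}(\R^d)$. For $t\ge0$, \eqref{etat}, \eqref{point}, \eqref{Fprime} and \eqref{wetat} give
$$\|1_{\cO_R}\varpi T\|_2+\|1_{\cO_R}\varpi F'\|_{q'}\lesssim\ve_R\big(\|\nabla(\varpi U)\|_2+\iota\big).$$
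Off $\cO_R$ we have $t\le R$ and $|\varpi|\le R$, so this region contributes at most a constant $C_R$. Negative times and $g$ are covered by \eqref{data}.

For $t>R$, Lemma \ref{cubic} applies to $h$ with $\ve\lesssim\ve_R$. For $t\le R$ we apply it to $(1-\zeta_R)h$, where $\zeta_R$ is a cutoff equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge R+1$. This changes $\|\varpi c\|_{H^{1/2}}$ and $\|bm(\varpi h)\|_2$ by at most $C_R$.

Finally, we write
\begin{equation}\label{leib}
\Delta_s(\varpi BU)(t)=B(t)\,\Delta_s(\varpi U)(t)+\Delta_sB(t)\,(\varpi U)(t-s).
\end{equation}
The first term contributes at most $C\ve_R[\varpi U]_\delta+C_R[U]_1$. In the second term, the points with $(t-s,z)\notin\cO_R$ contribute at most $C_R$, since $|\Delta_sB|\lesssim\min(1,s)$. At the remaining points also $(t,z)\in\cO_R$, so there $\Delta_sB$ has $L_d$-norm $\lesssim\min(\ve_R,s)$. We pair this with $\|\varpi U\|_q\lesssim\|\nabla(\varpi U)\|_2$ and use $\int_0^\infty\min(\ve_R,s)^2s^{-2}ds=2\ve_R$. Taking $R$ large proves \eqref{absorb}.

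By \eqref{EN} and \eqref{absorb}, $\|E_\delta\|_2\le\frac12k^{1/2}\|E_{k\delta}\|_2+C$. We iterate this inequality and use \eqref{rough} to obtain
\begin{equation}\label{bounded}
\|E_\delta\|_2+\|N_\delta\|_2\lesssim1.
\end{equation}
Letting $\delta\to0$ gives $[U]_0<\infty$ and $bmh\in L_2(\R;L_2)$. By Lemma \ref{cubic}, $c\in L_2(\R;L_{6/5})$.

\smallskip\noindent
(ii) \emph{Low frequencies.} For $\gamma\in\{1/2,1/4\}$ let $1/r_\gamma=1/2-\gamma/n$ and $1/s_\gamma=1-\gamma/n$. Suppose that
\begin{equation}\label{mixed}
U\in L_2(\R;L^x_{r_\gamma}L^y_\infty).
\end{equation}
Since $\nabla\eta$ is bounded in $H^1\cap L_\infty$, it is bounded in $L^x_{r_\gamma}L_\infty^y$. Also $\|\nabla^2\eta\|_2\lesssim1$ and $\|\Delta_sB\|_2\lesssim\min(1,s)$. By \eqref{point}, \eqref{diss} and \eqref{leib}, it follows that
\begin{equation}\label{Tmixed}
T\in L_2(\R;L^x_{s_\gamma}L^y_2),\qquad[BU]_0<\infty\ \text{ in the norm of }L^x_{s_\gamma}L_2^y.
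\end{equation}

Write $N_\delta^2=n_1^2+\dots+n_5^2$ according to the five terms in its definition, and consider the region $\tau<1$. We use the embeddings $L_{s_\gamma}\subset\dot H^{\gamma-n/2}$ and $L_{6/5}\subset\dot H^{-n/3}$, and $n\ge2$. We also use $|v|^*_\delta\lesssim(\delta+\tau^2)^{-1/4}\|v\|_{L_1(\R)}$ together with $F'\in L_2(\R;L_1)$. This gives, uniformly in $\delta$,
\begin{equation}\label{five}
\begin{gathered}
\|\tau^{\gamma-1}(n_1+n_2)\|_{L_2(\tau<1)}+\|\tau^{-1}n_4\|_{L_2(\tau<1)}\lesssim1,\\
n_3\lesssim\min(\tau^{-1/2},\delta^{-1/4}),\qquad n_5\lesssim\tau^{-1/4}.
\end{gathered}
\end{equation}

For $\gamma=1/2$, \eqref{mixed} follows from \eqref{diss}. Indeed, $\sup_y|U|^r\le r\int|U|^{r-1}|\partial_yU|\,dy$, and $2(r_{1/2}-1)=q$. Hence \eqref{EN}, \eqref{bounded} and \eqref{five} give
\begin{equation}\label{third}
\|(1+\tau^{-1/3})E_\delta\|_2\lesssim1.
\end{equation}
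Let $U^j$, $j\in\mathbb Z$, be the dyadic piece of $U$ with $\tau\simeq2^j$. By Bernstein's inequality,
$$\|U^j\|_{L^x_{r_{1/4}}L_\infty^y}\lesssim2^{j/4}\|U^j\|_{L^x_2L^y_\infty}\lesssim2^{-j/4}\|\nabla U^j\|_2.$$
By \eqref{third} these bounds are summable in $L_2(\R)$. So \eqref{mixed}--\eqref{five} hold for $\gamma=1/4$ as well.

Let $w_a=\min(\tau^{-1},|a|^{-3/4}\tau^{-1/4})$. Then $w_a\le|a|^{-1/4}\tau^{-3/4}$, and
$$\|w_a\|_{L_2(\tau<1)}\lesssim|a|^{-1/8},\qquad\|\tau^{-1/4}w_a\|_{L_2(\tau<1)}\lesssim|a|^{-1/4}.$$
Thus \eqref{five} with $\gamma=1/4$ yields
\begin{equation}\label{wa}
\|w_a(E_\delta+N_\delta)\|_2\lesssim|a|^{-1/4}+\delta^{-1/2}.
\end{equation}

\smallskip\noindent
(iii) \emph{Proof of \eqref{mean}.} Since $(\delta+\tau^2)^{-1}\le\delta^{-2/3}\tau^{-2/3}$, \eqref{third} gives
$$\int e^{-2\delta t}\|U\|_{H^1}^2\,dt\lesssim\delta^{-2/3}.$$
It also shows that the part of $h$ with frequencies outside $\cS$ lies in $L_2(\R;H^{3/2})$.

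Let $\xi\in\cS$. On the line provided by Lemma \ref{lines}, that lemma and the equation for $h$ give
$$|\hat h|\lesssim\|\widehat{BU}\|_2+\frac{\|\hat\Xi\|_{\mathcal H}}{|\lambda|+|m|},\qquad\Xi=(T,F',c,g),$$
where $\mathcal H=L_2(\R)\times H^{-1}(\R)\times\C^n\times\C$. The first term is covered by the estimate for $U$. For the second, we have $\Xi\in L_2((-1,\infty);L_{6/5}(\R^n;\mathcal H))$ by \eqref{Fprime}, \eqref{data}, step (i) and \eqref{Tmixed}; note that $s_{1/4}\le8/7$. It remains to show that
$$I_\delta(\Xi):=\delta\int_\cS\int_{\re\lambda=\delta}\frac{\|\hat\Xi\|_{\mathcal H}^2}{(|\lambda|+|m|)^2}\,|d\lambda|\,d\xi\to0.$$
By Plancherel's theorem in time and the restriction theorem on each sphere,
$$I_\delta(\Xi)\lesssim\|\Xi\|^2_{L_2(L_{6/5})}\int_{\tau_*/2}^{2\tau_*}\frac{\delta\,d\tau}{(\delta+|m|)^2}\lesssim\|\Xi\|^2_{L_2(L_{6/5})}.$$
If $\Xi$ is bounded with compact support in $(t,x)$, then $\hat\Xi$ is bounded and $I_\delta(\Xi)=O(\delta|\log\delta|)$. Such functions are dense, so $I_\delta(\Xi)\to0$ in general.

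\smallskip\noindent
(iv) \emph{Proof of \eqref{weighted}.} A superscript $+$ denotes evaluation at $\xi+a$.

Let $\tau\ge4|a|$. Let $\Lambda$ act as $I-|\xi+a|^{-2}(\xi+a)\otimes a$ on the horizontal components, and as the identity on the vertical one. Then $\Lambda$ maps $\cV_\xi$ onto $\cV_{\xi+a}$, and $|\Lambda^{\pm1}-I|\lesssim|a|/\tau$. Consequently,
$$|\fa^+(\hat U^+,\Lambda\varphi)-\fa(\Lambda^{-1}\hat U^+,\varphi)|\lesssim\frac{|a|}\tau\,|\hat U^+|_\lambda|\varphi|_\lambda.$$
We test the equation at $\xi+a$ with $\Lambda\varphi$ and subtract the equation at $\xi$ tested with $\varphi$. This shows that $V=(\Lambda^{-1}\hat U^+-\hat U)/|a|$ and $\widehat{\omega h}$ solve \eqref{res}, with $\widehat{\omega g}$ in place of $g$. The right-hand side of the first equation has norm
$$\lesssim|\widehat{\omega\cN}|_\lambda^*+\tau^{-1}\big(|\hat\cN^+|^*_\lambda+|\hat U^+|_\lambda\big)+\tau^{1/2}|\hat h^+|,$$
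where the last term comes from $m^+-m$. Moreover, $|\widehat{\omega U}-V|_\lambda\lesssim\tau^{-1}|\hat U^+|_\lambda$. Commuting $\omega$ with the two divergences in $\cN$ costs $\tau^{-1}(\|\hat T^+\|_2+\tau^{1/2}|\hat c^+|)$. We then apply Lemma \ref{lines}.

For $\tau<4|a|$ we estimate the two terms of the difference quotient separately. Here $|a|^{-1}\lesssim w_a$, $|a|^{-1}\lesssim w_a^+$ and $b|m|/|a|\lesssim(w_ab|m|)^+$. The norm $|\hat U^+|_\lambda$ formed at $\xi$ exceeds the one formed at $\xi+a$ by at most $4|a|\|\hat U^+\|_2$.

In both regions, the terms $\tau^{1/2}|\hat h^+|$ and $\|\hat U^+\|_2$ contribute $O(\delta^{-1/2})$, because the solution is bounded. Altogether,
$$\|E^\omega_\delta\|_2\lesssim\|N^\omega_{k\delta}\|_2+\|w_a(E_{k\delta}+N_{k\delta})\|_2+\delta^{-1/2}.$$
By \eqref{absorb} and \eqref{wa},
$$\|E^\omega_\delta\|_2\le\tfrac12k^{1/2}\|E^\omega_{k\delta}\|_2+C\big(\delta^{-1/2}+|a|^{-1/4}\big).$$
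Iterating with $a$ fixed and using \eqref{rough}, we get $\|E_\delta^\omega\|_2\lesssim\delta^{-1/2}+|a|^{-1/4}$. Since $|\lambda|\ge\delta$ on the line, this implies \eqref{weighted}.
\end{proof}

\section{Proof of the Main Result}

\noindent
(i) \emph{The test field.} Let $\tau=|\xi|$ be small and $\lambda=\lambda(\tau)$. We choose $a=\xi$ and $\delta=\lambda/2$. Since $\tau\simeq\lambda^2$, Proposition \ref{decay} gives
\begin{equation}\label{error}
\int_0^\infty e^{-\lambda t}\big(\lambda^2Y^2+\lambda^{5/2}YY_\omega\big)\,dt=o(\lambda)\qquad\text{as }\tau\to0.
\end{equation}
The real part of $e^{i\xi\cdot x}\Phi$ is the solenoidal field
$$\varphi=\varphi[\psi]=\big(-\xi\tau^{-2}\psi'(y)\sin(\xi\cdot x),\ \psi(y)\cos(\xi\cdot x)\big).$$
We split it as $\varphi=\varphi^0+\varphi^1$, where
$$\varphi^j=\varphi[\psi_j],\qquad\psi_0=(1+\beta\tau y)e^{-\tau^2y^2},\qquad\psi_1=\psi-\psi_0.$$
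The field $\varphi^0$ is smooth and slowly varying, while $\varphi^1$ vanishes at $y=0$. Both $|\sin(\xi\cdot x)|$ and $|\cos(\xi\cdot x)-1|$ are at most $\tau|\omega|$. So \eqref{long} gives
\begin{equation}\label{fields}
\begin{gathered}
|\nabla^j\varphi^0|\lesssim\tau^je^{-\tau|y|},\qquad
|\nabla\varphi^1|+|y|^{-1}|\varphi^1|\lesssim\tau(1+\lambda^{1/2}|\omega|),\\
|\varphi^0-e_d|+|\varphi^1|\lesssim\tau|\omega|+\min(1,\tau|y|).
\end{gathered}
\end{equation}

\smallskip\noindent
(ii) \emph{The identity.} We use \eqref{weak} for $\varphi^0$ and \eqref{flat} for $\varphi^1$. This gives
$$\langle\cL(U,h),\varphi^j\rangle=-\frac d{dt}P_j+R_j,\qquad j=0,1,$$
where
\begin{align*}
P_0&=\int\rho\big[U\cdot(\varphi^0\circ\Theta-\varphi^0)+(U\cdot\nabla\eta)\,\varphi^0_d\circ\Theta\big],\qquad P_1=\int BU\cdot\varphi^1,\\
R_0&=\int\rho^hu\otimes u:\nabla\varphi^0-\int2\mu\big[J(\sD u:\sD\varphi^0)\circ\Theta-\sD U:\sD\varphi^0\big]\\
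&\qquad+\int\big[f\,\varphi^0(x,h)\cdot(-\nabla h,1)+(mh)\,\varphi^0_d(x,0)\big]\,dx,\\
R_1&=\int F\cdot\varphi^1-(T+K):\nabla\varphi^1.
\end{align*}
Here $P_0$ is the difference of $\int\rho^hu\cdot\varphi^0$ and $\int\rho U\cdot\varphi^0$.

We add the two identities, multiply by $e^{-\lambda t}$ and integrate over $t>0$. By \eqref{Phi}, $h_t=U_d|_{y=0}$ and $\lambda Z+m=0$, only the initial values remain on the left. With $P=P_0+P_1$ we find
\begin{equation}\label{identity}
Z\int h_0\cos(\xi\cdot x)\,dx+\int\rho U_0\cdot\varphi\,dz+P(0)=\int_0^\infty e^{-\lambda t}(\lambda P-R_0-R_1)\,dt.
\end{equation}

To justify this computation, we carry it out for the $H^1$-fields $\int\chi(\xi)e^{-\lambda(|\xi|)t}\varphi^j\,d\xi$, where $\chi\in C_c^\infty$ is supported in a small punctured ball. The linear terms are evaluated by Parseval's identity. The integrals defining $P_j$ and $R_j$ converge absolutely, boundedly in $t$ and locally uniformly in $\xi$, so Fubini's theorem applies to them. Hence \eqref{identity} holds for almost every small $\xi$. We let $\xi\to0$ through such values.

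\smallskip\noindent
(iii) \emph{The remainders.} By \eqref{ext} and \eqref{etat},
$$\|H\|_2+\|y\nabla^2\eta\|_2+\|y\nabla\eta_t\|_2+\|\langle y\rangle^{1/2}\nabla\eta\|_2\lesssim Y.$$
Also $\|e^{-\tau|y|}\eta\|_2\lesssim\tau^{-1/2}Y$. From \eqref{point} we have
$$|T|+|K|+|y||F|\lesssim\big(H+|y\nabla^2\eta|+|y\nabla\eta_t|\big)\big(|U|+|\nabla U|\big).$$
Together with \eqref{fields}, this yields $|R_1|\lesssim\lambda^2Y^2+\lambda^{5/2}YY_\omega$.

The two volume integrals in $R_0$ are bounded by a multiple of
$$\int\tau H(|U|+|\nabla U|)+\tau^2e^{-\tau|y|}|\eta||\nabla U|\lesssim\tau Y^2.$$
The surface integrand in $R_0$ equals
$$f\big(\varphi^0_d(x,h)-\varphi^0_d(x,0)\big)-\sum_{i\le n}f\,\partial_ih\,\varphi_i^0(x,h)+(\dv c)\,\varphi^0_d(x,0).$$
We insert $f=\sigma\dv(\nabla h/\langle\nabla h\rangle)+Gh$ in the first term, and
$$f\,\partial_ih=\dv\Big(\frac{\sigma\,\partial_ih\,\nabla h}{\langle\nabla h\rangle}\Big)+\partial_i\Big(\frac G2h^2-\sigma(\langle\nabla h\rangle-1)\Big)$$
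in the second. One integration by parts bounds the integral of each of the three terms by $C\tau\|h\|_{H^1}^2$. Thus $|R_0|\lesssim\lambda^2Y^2$.

\smallskip\noindent
(iv) \emph{The main term.} Since $U$ is solenoidal, the divergence theorem in each half-space gives
$$\Pi(t):=\int\rho\,U\cdot\nabla\eta\,dz=-\jump\rho\int hh_t\,dx=-\frac{\jump\rho}2\frac d{dt}\|h\|_2^2.$$
By \eqref{fields}, the bounds in (iii) and $\min(1,\tau|y|)\le(\tau|y|)^{1/2}$,
$$|P_0-\Pi|+|P_1|\lesssim\lambda Y^2+\lambda^2YY_\omega.$$
In view of \eqref{error} and \eqref{mean}, the right-hand side of \eqref{identity} therefore equals
$$\frac{\jump\rho}2\Big(\lambda\|h_0\|_2^2-\lambda^2\int_0^\infty e^{-\lambda t}\|h\|_2^2\,dt\Big)+o(\lambda)
=\frac{\jump\rho}2\lambda\|h_0\|_2^2+o(\lambda).$$

On the left-hand side, $Z=(G-\sigma\tau^2)/\lambda$. Since $|x|h_0\in L_1$, dominated convergence gives $\int h_0\cos(\xi\cdot x)\,dx=\int h_0\,dx+o(\tau)$. Since $\langle z\rangle u_0\in L_1$, \eqref{fields} gives
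$$\int\rho U_0\cdot\varphi+P(0)=\int\rho^{h_0}u_0\cdot\varphi^0+\int(\rho+B)U_0\cdot\varphi^1=\int\rho^{h_0}u_0\cdot e_d+O(\tau).$$
This proves \eqref{key}. Comparing the coefficients of $\lambda^{-1}$, $1$ and $\lambda$ in turn, we conclude that both integrals on the left of \eqref{key} vanish, and then that $\|h_0\|_2=0$. Theorem \ref{main} follows. \hfill$\square$

\section{Proofs of Theorems \ref{small} and \ref{generic}}

\begin{proof}[Proof of Theorem \ref{small}]
Here we flatten the interface by the shift $y\mapsto y+h$, as in \cite{PS1,PS}. We write the resulting system \cite[(2.1)]{PS} on $[0,1]$ as $L\sz=N(\sz)$, where $\sz=(u,\pi,\jump\pi,h)$.

We use two results of \cite{PS}. First, by Theorem 2.1 there, the linear problem is well-posed with maximal regularity for $r=2$ and $r=p$. That is, compatible right-hand sides and initial values in $X_r$ yield a unique solution in $\EE_r$, depending boundedly on them. The solutions for the two exponents are given by the same formulas and agree on common data. Second, by Section 6 there, data $\sz_0$ that are small in $X_p$ yield a solution on $[0,1]$ with $\|\sz\|_{\EE_p}\le C\|\sz_0\|_{X_p}$.

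\smallskip\noindent
(i) \emph{Persistence of the $X_2$-norm.} Let $v$ be the horizontal velocity. The nonlinearity $N$ has the following structure, see \cite{PS1} and \cite[(2.2)]{PS}.
\begin{itemize}
\item In the momentum equation, functions of $u,h_t,\nabla h,\nabla^2h$ that vanish at zero multiply $\nabla u$, $\nabla^2u$ or $\nabla\pi$.
\item In the divergence equation the term is $\partial_y(\nabla h\cdot v)$.
\item In the stress conditions, functions of $\nabla h$ that vanish at zero multiply $\nabla^2h$ or traces of $\nabla u$.
\item In the kinematic condition the term is $-\nabla h\cdot v$.
\end{itemize}
Freezing the first factor of each product, we write $N(\sz)=N_\sz\sz$ with $N_\sz$ linear. For $r=2$ and $r=p$, the norm of $N_\sz$ from $\EE_r$ to the space of right-hand sides is $O(\|\sz\|_{\EE_p})$. In the first three cases this holds because the coefficients are bounded and $\nabla h$ is Lipschitz in $(t,x)$. In the last case one also needs a bound in $L_r(0,1;W_r^{2-1/r})$. For $r=p$ this is the usual product estimate. For $r=2$ it holds because $\nabla^2h(t)\in W_p^{1-2/p}$ multiplies $H^{3/2}$ into $H^{1/2}$.

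Let $\sz_0\in X_p\cap X_2$ be small in $X_p$. By trace theory, choose $\sz^0\in\EE_p\cap\EE_2$ with initial value $\sz_0$. Solve $L\sz^{j+1}=N_\sz\sz^j$ with the same initial value. The compatibility conditions involve only $\sz_0$, so they are satisfied at each step. The iteration contracts in both norms, and its fixed point in $\EE_p$ is $\sz$. Hence
\begin{equation}\label{persist}
\|\sz\|_{\EE_r}\le C\|\sz_0\|_{X_r},\qquad r=2,p.
\end{equation}

\smallskip\noindent
(ii) \emph{Smoothing.} The function $t\sz$ has zero initial value. It solves the equation for $L-N_\sz$ with source $\rho u$ in the momentum equation and source $h$ in the kinematic condition. By maximal regularity,
$$\|\sz(1)\|_{X_r}\le C\sup_{0\le t\le1}\big(\|u\|_r+\|u|_{y=0}\|_r+\|h\|_{W_r^{2-1/r}}\big).$$
Each norm on the right is at most $\ve\|\sz(t)\|_{X_r}+C_\ve(\|u\|_2+\|h\|_2)$. With \eqref{persist} we obtain
\begin{equation}\label{step}
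\|\sz(1)\|_X\le\tfrac12\|\sz_0\|_X+C\sup_{0\le t\le1}\big(\|u\|_2+\|h\|_2\big).
\end{equation}

\smallskip\noindent
(iii) \emph{Conclusion.} Let the data be as in the theorem, and suppose that the conclusion fails. Then $\|h(t)\|_2<\ve_0$ as long as the solution can be continued by step (i). By \eqref{energy}, also $\|u(t)\|_2\le C\ve_0$. If $\ve_0$ is small, induction with \eqref{step} shows that $\|\sz(j)\|_X\le C'\ve_0$ for all $j\in\mathbb N$. So the solution is global, and by \eqref{persist} it is bounded in $X$. This contradicts Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $(u,h)$ be a global solution with $u_0=0$ which is bounded in $X_p$. Then \eqref{flat} holds for rapidly decreasing test fields, and \eqref{point} remains valid. The functions $H$ and $\nabla\eta_t$ are bounded in $L_p(\R^n)$, uniformly in $t$ and $y$. Therefore $BU,T,K,F$ are bounded in $L_p(\R_y;L_{p/2}(\R^n))$, and $c$ is bounded in $L_{p/2}$.

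Fix a real radial $\vartheta\in C_c^\infty(\{0<|\xi|<\tau_*\})$ with $\vartheta\ne0$. For a real Schwartz function $\chi$, test \eqref{flat} with the field $\varphi$ whose Fourier transform in $x$ is
$$e^{-\lambda t}Z^{-1}\vartheta\hat\chi\,\Phi,\qquad\lambda=\lambda(\tau).$$
As in \eqref{identity}, the linear terms reduce to $-\int h_0\,\vartheta(D)\chi\,dx$. By \eqref{psi} and Young's inequality, $\varphi$ and its first derivatives are bounded in $L_{(p/2)'}(\R^n)$ by $Ce^{-(t+|y|)/C}\|\chi\|_{(p/2)'}$. By duality, $\vartheta(D)h_0\in L_{p/2}$.

The functions $h_0$ with this property form a linear subspace of $W_p^{3-2/p}(\R^n)$. It is the union of the closed sets $\{\|\vartheta(D)h_0\|_{p/2}\le j\}$, $j\in\mathbb N$. It is a proper subspace: take a sum of widely separated translates of $\check\vartheta$ with coefficients in $\ell_p\setminus\ell_{p/2}$. Hence it is meager.
\end{proof}

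\end{document}
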